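# Visibly Tree Automata with Memory and Constraints: A Proof by Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Visibly tree automata with memory read a term bottom-up and use a tree as storage. Comon-Lundh, Jacquemard and Perrin proved that they can be determinized, are closed under Boolean operations and have a decidable emptiness problem. This holds even when transitions compare the shapes of memories and test brother subterms of the input for equality and disequality.

This paper gives a short, self-contained proof of that theorem. The original emptiness proof saturates a set of clauses by resolution. Here it is replaced by an exchange lemma: two memories with the same finite "type" are interchangeable in every context. One induction on runs proves the lemma for positive and negative tests together.

## Introduction

A stack records the pending calls of a sequential program. With threads or continuations the pending work branches, and a tree is a more natural record. The tree automata with one memory of Comon and Cortier [5] have such a storage, but their languages are not closed under intersection or complement. For words, Alur and Madhusudan [1] obtained these closures by requiring *visibility*: the letter being read dictates the kind of stack operation.

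Comon-Lundh, Jacquemard and Perrin [7] combined the two ideas in visibly tree automata with memory (VTAM). They then added tests of structural equality and disequality between memories, and the tests of Bogaert and Tison [2] between brother subterms of the input. Their main theorem is proved in turn for these three nested classes: *the automata can be effectively determinized, their languages are effectively closed under Boolean operations, and emptiness is decidable.* Most of the work concerns emptiness. Negative memory tests are eliminated by a nested induction. Two-way alternating automata are then saturated by resolution with selection and splitting, over some twenty forms of clauses. Brother tests require a further procedure that transforms input terms to find witnesses.

The present proof needs none of these three steps. Section 2 treats determinization and closure for VTAM. Section 3 adds memory tests and contains the main new idea. One swaps two terms at a fixed position of a memory, and does the same to any memory it is compared with. A swap is a bijection, so it preserves both equalities and disequalities. This shows directly that the reachable memories form regular languages, so emptiness has a finite certificate. Section 4 adds brother tests, and shows that for emptiness it suffices to perform them exactly on terms of bounded height. The whole main theorem is Theorems 4.1 and 4.2.

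Two other results of [7] are reproved along the way: the general criterion for emptiness, and decidability with syntactic tests between memories. Its hardness and undecidability results and its finer complexity bounds are not revisited.

### Related Work

Regularity of the reachable stacks of a pushdown system goes back to Büchi [3]. Extensions to tree storage usually proceed by saturation [4, 5, 7]. Seidl and Reuß [11] decide Horn clauses of the class $\mathcal H_1$ with syntactic disequalities, by normalization and a counting argument. That work does not treat structural tests or tests on the input.

Several ingredients below are borrowed. The determinization is the summary construction of [1], as adapted in [7]. The observation that structural tests depend only on the input is from [7]. The use of determinism, and of two witnesses for a disequality, comes from [2, 7]. Finite models are standard certificates of unreachability [8, 9], and searching simultaneously for a witness and for a refutation is an old device [10]. The exchange lemma is, as far as I know, new.

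## 1. Preliminaries

### 1.1 Terms

As in [7], signatures are finite and their symbols have arity 0 or 2. The set of ground terms over $\Sigma$ is $\mathcal T(\Sigma)$. Positions are words over $\{1,2\}$, with $\Lambda$ the root. The subterm of $t$ at $p$ is $t|_p$, and $t[u]_p$ is the result of replacing it by $u$. Constants have height 0. The *shape* of a term is the tree obtained by erasing its labels. Terms with the same shape are *structurally equal*, written $s\equiv t$.

### 1.2 Tree Automata

A complete deterministic tree automaton on $\Gamma$, all of whose states are reachable, is a finite $\Gamma$-algebra $D$ for which evaluation $\alpha:\mathcal T(\Gamma)\to D$ is onto. The *regular* languages are the sets $\alpha^{-1}(F)$ with $F\subseteq D$. They include the finite sets and are effectively closed under Boolean operations. One can decide whether a regular language is empty, and find a member if it is not [6].

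## 2. Visibly Tree Automata with Memory

### 2.1 Definition

Each symbol of the input signature $\Sigma$ has a fixed category. A *VTAM* $\mathcal A=(\Gamma,Q,Q_{\mathsf f},\Delta)$ has a memory signature $\Gamma$ containing a constant $\bot$, a finite set $Q$ of states, final states $Q_{\mathsf f}\subseteq Q$, and a set $\Delta$ of rules. The category of a symbol determines the form of its rules:

$$
\begin{array}{ll}
\mathsf{INT}_0 & a\to q(\bot)\\
\mathsf{PUSH} & a\to q(c)\\
 & f(q_1(x),q_2(y))\to q(h(x,y))\\
\mathsf{POP}_{1j}\ \ (j=1,2) & f(q_1(h(x_1,x_2)),q_2(y))\to q(x_j)\\
 & f(q_1(\bot),q_2(y))\to q(\bot)\\
\mathsf{INT}_1 & f(q_1(x),q_2(y))\to q(x)
\end{array}
$$

Here $c$ is a constant and $h$ a binary symbol of $\Gamma$.

There are also mirror categories $\mathsf{POP}_{2j}$ and $\mathsf{INT}_2$, which use the memory of the second son, and the constrained categories introduced later have mirrors too. They can all be left out. Indeed, exchanging the two sons of every mirror symbol is a bijection of $\mathcal T(\Sigma)$. If the rules are changed accordingly, it preserves runs and all the tests considered below, which are symmetric.

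A *configuration* is a term $q(m)$ with $q\in Q$ and $m\in\mathcal T(\Gamma)$. An input term $t$ *reaches* $q(m)$ if it rewrites to $q(m)$ by $\Delta$. Put

$$
\begin{aligned}
L(\mathcal A,q)&=\{t\mid t\text{ reaches }q(m)\text{ for some }m\},\\
M(\mathcal A,q)&=\{m\mid \text{some }t\text{ reaches }q(m)\}.
\end{aligned}
$$

The second set is the *memory language* of $q$. The language of $\mathcal A$ is $L(\mathcal A)=\bigcup_{q\in Q_{\mathsf f}}L(\mathcal A,q)$.

By induction on $t$, all memories reached on $t$ have one shape $\sigma(t)$, which **does not depend on the automaton**. A constant gives a leaf, a push joins two shapes, an internal symbol keeps the first, and a pop takes its $j$-th son, or leaves it unchanged if it is a leaf.

### 2.2 Determinism

A VTAM is *deterministic* if distinct rules have distinct left-hand sides. It is *complete* if every term reaches a configuration.

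**Theorem 2.1.** *From a VTAM with $n$ states one can construct an equivalent complete deterministic VTAM with $N\le 2^{n^2}+4^n$ states and at most $1+|\Sigma_{\mathsf{PUSH}}|\,N^2$ memory symbols.*

These sizes are no larger than those of the construction in [7]. That construction has $2^{n^2+n+1}$ states and pushes pairs of them, so the bounds stated there as $O(2^{n^2})$ are to be read as $2^{O(n^2)}$.

*Proof.* No rule can distinguish two memory constants other than $\bot$, so assume that $\Gamma$ has at most two constants. Take an auxiliary state $\iota_c$ for each constant $c$, and let $O$ be the set of these.

The new states are the relations $S$ contained in $Q\times Q$ or in $O\times Q$. Such a state is final if its range $\operatorname{ran}S$ meets $Q_{\mathsf f}$. The new memory symbols are $\bot$ and binary symbols $\langle g,S_1,S_2\rangle$, for $g$ a binary push symbol. Relations are composed from left to right. The new rules are as follows.

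1. For a constant, $a\to S_a(\bot)$, where $S_a=\{(\iota_c,q)\mid a\to q(c)\in\Delta\}$.

2. For a push, $g(S_1(x),S_2(y))\to \mathrm{Id}_P(\langle g,S_1,S_2\rangle(x,y))$. Here $P$ is the set of targets of the $g$-rules whose left states lie in $\operatorname{ran}S_1$ and $\operatorname{ran}S_2$ respectively.

3. For an internal symbol, $f(S(x),T(y))\to (SJ)(x)$. Here $(q_1,q)\in J$ if $\Delta$ contains $f(q_1(x),q_2(y))\to q(x)$ with $q_2\in\operatorname{ran}T$.

4. For a pop on $\bot$, $f(S(\bot),T(y))\to S'(\bot)$. Here $S'$ consists of the pairs $(\iota_\bot,q)$ such that $\Delta$ contains $f(q_1(\bot),q_2(y))\to q(\bot)$ with $(\iota_\bot,q_1)\in S$ and $q_2\in\operatorname{ran}T$.

5. For a proper pop, $f(S(\langle g,S_1,S_2\rangle(x_1,x_2)),T(y))\to (S_jJ)(x_j)$. Here $(r_j,q)\in J$ if $\Delta$ contains rules
$$g(r_1(x),r_2(y))\to r(h(x,y)),\qquad f(q_1(h(x_1,x_2)),q_2(y))\to q(x_j)$$
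with $r_1\in\operatorname{ran}S_1$, $r_2\in\operatorname{ran}S_2$, $(r,q_1)\in S$ and $q_2\in\operatorname{ran}T$.

This automaton is deterministic and complete. For sets $X,Y$ of configurations of $\mathcal A$, let $g[X,Y]$ be the set obtained from them by one $g$-rule, and let $XS=\{q(m)\mid r(m)\in X,\ (r,q)\in S\}$. Decode the new memories by

$$
[\![\bot]\!]=\{\iota_c(c)\mid \iota_c\in O\},\qquad
[\![\langle g,S_1,S_2\rangle(u_1,u_2)]\!]=g\bigl[\,[\![u_1]\!]S_1,\ [\![u_2]\!]S_2\,\bigr].
$$

Let $C(t)$ be the set of configurations that $t$ reaches in $\mathcal A$. The theorem follows from this claim: *if $t$ reaches $S(u)$, then $C(t)=[\![u]\!]S$, and the set of states occurring in $C(t)$ is $\operatorname{ran}S$.*

Use induction on $t$. Cases 1, 2 and 4 follow directly from the definitions. In case 3, with $t=f(t_1,t_2)$, we have $C(t)=C(t_1)J$, and both assertions are preserved by composition with $J$.

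In case 5, the popped memory $\langle g,S_1,S_2\rangle(u_1,u_2)$ was built by rule 2. So $S_1(u_1)$ and $S_2(u_2)$ were reached on proper subterms of $t$. By induction, $X_i=[\![u_i]\!]S_i$ has state set $\operatorname{ran}S_i$, and $C(t_1)=g[X_1,X_2]S$. The pop returns the memory taken from $X_j$, and only a state of $X_{3-j}$ matters. Hence $C(t)=X_jJ$, and we conclude as in case 3. ∎

### 2.3 Closure Properties

**Theorem 2.2.** *VTAM languages are effectively closed under union, intersection and complement, with automata of linear, quadratic and exponential size respectively.*

*Proof.* For union, put the two automata side by side with disjoint states. For intersection, pair states, memory symbols of equal arity, and rules of the same form for the same input symbol, taking $\langle\bot,\bot\rangle$ as $\bot$. Two runs on one term have memories of the same shape at every position, so they combine into a run of the product. Conversely, a run of the product projects to two runs. For complement, apply Theorem 2.1 and complement the set of final states. ∎

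## 3. Visibly Tree Automata with Memory and Constraints

### 3.1 Definitions

Let $R$ be an equivalence relation on $\mathcal T(\Gamma)$. The class $\mathrm{VTAM}^R_{\neg R}$ has a further category $\mathsf{INT}^R_1$, with rules

$$
f(q_1(x),q_2(y))\xrightarrow{\;x\,R\,y\;}q(x),\qquad
f(q_1(x),q_2(y))\xrightarrow{\;\neg(x\,R\,y)\;}q(x).
$$

Such a rule applies only to memories satisfying its constraint. The subclass with positive constraints only is $\mathrm{VTAM}^R$. In a deterministic automaton, two rules may share a left-hand side if their constraints are opposite.

Call a family $(I_q)_{q\in Q}$ of sets of memories an *invariant* if it is closed under the rules. This means that $c\in I_q$ for each rule $a\to q(c)$, and that for each ground instance $f(q_1(m_1),q_2(m_2))\to q(m)$ of a rule, satisfying its constraint if it has one,

$$m_1\in I_{q_1}\ \text{ and }\ m_2\in I_{q_2}\quad\Longrightarrow\quad m\in I_q .$$

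The inputs at the two sons can be chosen independently, so the memory languages form the least invariant.

### 3.2 Sufficient Conditions for Emptiness Decision

Here is the general criterion of [7]. It is not needed for the main theorem.

**Theorem 3.1.** *Suppose that*

1. *the memory languages of every $\mathrm{VTAM}^R$ are effectively regular, and*
2. *each class $[m]$ of $R$ is finite and can be computed from $m$.*

*Then emptiness is decidable for $\mathrm{VTAM}^R_{\neg R}$.*

*Proof.* For each state $q$, maintain a set $W_q\subseteq M(\mathcal A,q)$ of at most two inequivalent memories, initially empty. Form $\mathcal A_W$ by replacing each negative rule, with left states $q_1,q_2$ and target $q$, by the rules

$$f(q_1(x),r_w(y))\xrightarrow{\;x\,R\,y\;}q(x)\qquad(w\in W_{q_2}).$$

The new state $r_w$ has as memory language the complement of $[w]$. This set is regular, so push rules on fresh states and fresh input symbols can generate it. The new rule can be applied to $q_1(x)$ exactly when $x\notin[w]$, and then the old rule applies with $y=w$. Thus $M(\mathcal A_W,q)\subseteq M(\mathcal A,q)$ for $q\in Q$.

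If $|W_q|<2$ and $M(\mathcal A_W,q)$ has an element equivalent to no member of $W_q$, add it to $W_q$ and repeat. This step is effective by the hypotheses, and occurs at most $2|Q|$ times.

At the end, the sets $M(\mathcal A_W,q)$ form an invariant of $\mathcal A$. Only negative rules need checking, so let $x\in M(\mathcal A_W,q_1)$ and $y\in M(\mathcal A_W,q_2)$ be inequivalent. Either $|W_{q_2}|=2$, or $y$ is equivalent to a member of $W_{q_2}$. In both cases some $w\in W_{q_2}$ is inequivalent to $x$, so $x\in M(\mathcal A_W,q)$. Therefore $M(\mathcal A,q)=M(\mathcal A_W,q)$, and the latter can be tested for emptiness. ∎

### 3.3 Syntactic and Structural Constraints

Now let $R$ be $=$ or $\equiv$. Let $\pi$ be the identity in the first case and the shape map in the second, so that $x\,R\,y$ means $\pi x=\pi y$. Fix a $\mathrm{VTAM}^R_{\neg R}$ $\mathcal A$ with $n$ states, and write $M(q)$ for $M(\mathcal A,q)$. The *type* of a memory $m$ is the pair

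$$\bigl(\{q\mid m\in M(q)\},\ \{q\mid \pi m\in\pi M(q)\}\bigr).$$

There are at most $4^n$ types.

**Lemma 3.2 (Exchange).** *Let $m$ and $m'$ have the same type. If $u\in M(q)$ and $u|_p=m$, then $u[m']_p\in M(q)$.*

*Proof.* Let $s$ be the permutation of $\pi\mathcal T(\Gamma)$ that exchanges $\pi m$ and $\pi m'$ and fixes everything else. For $p\in\{1,2\}^*$, define the *$p$-variants* of a memory $u$ as follows. If $p$ is not a position of $u$, the only one is $u$. Otherwise they are the terms $u[w]_p$ such that

$$\pi w=s\bigl(\pi(u|_p)\bigr),\qquad\text{and}\qquad w=m'\ \text{ if }\ u|_p=m .$$

Variants have two properties.

**(a)** The $ip$-variants of $h(u_1,u_2)$ are obtained by replacing $u_i$ with one of its $p$-variants.

**(b)** If $v,v'$ are $p$-variants of $u,u'$, then $u\,R\,u'$ if and only if $v\,R\,v'$. Indeed, $\pi v$ is obtained from $\pi u$ by applying $s$ at position $p$, if that position exists. This operation is an involution, hence injective.

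It suffices to prove that *for all $q$ and $p$, every $u\in M(q)$ has a $p$-variant in $M(q)$.*

First let $p=\Lambda$. If $u=m$, take $m'$, which is in $M(q)$ because the first components of the two types agree. Otherwise any $w\in M(q)$ with $\pi w=s(\pi u)$ will do. One exists because the second components agree, which says that $s$ preserves $\pi M(q)$.

For general $p$, use induction on a run reaching $q(u)$, for all $p$ at once. We may assume that $p=ip'$. If $u$ is a constant, it is its own $p$-variant. Otherwise consider the last rule of the run.

- **Push.** Here $u=h(u_1,u_2)$ with $u_i\in M(q_i)$. By induction, replace $u_i$ with a $p'$-variant in $M(q_i)$, and apply the same rule. By (a), the result is a $p$-variant of $u$.

- **Pop.** Here $u$ is the $j$-th son of some $z\in M(q_1)$. By induction, replace $z$ with a $jp$-variant in $M(q_1)$. By (a), the root symbol is unchanged, and the same rule returns a $p$-variant of $u$.

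- **Internal.** The sons carry memories $u\in M(q_1)$ and $u'\in M(q_2)$. By induction, replace both with $p$-variants in the same states. By (b), any positive or negative constraint still holds, and the same rule returns the variant of $u$. ∎

**Theorem 3.3.** *The memory languages of a $\mathrm{VTAM}^{=}_{\neq}$ or a $\mathrm{VTAM}^{\equiv}_{\not\equiv}$ are effectively regular. Emptiness is decidable for both classes, in nondeterministic exponential time and hence in 2-EXPTIME.*

*Proof.* Consider the Myhill–Nerode congruence: $m\approx m'$ if $K[m]\in M(q)\Leftrightarrow K[m']\in M(q)$ for all states $q$ and all one-hole contexts $K$. By Lemma 3.2, memories of the same type are congruent. So the algebra $\mathcal T(\Gamma)/{\approx}$ has at most $4^n$ elements, and it recognizes every $M(q)$.

Call a *candidate* an algebra $D$ with at most $4^n$ elements and surjective evaluation $\alpha$, together with subsets $(D_q)_{q\in Q}$. Call it *valid* if the sets $\alpha^{-1}(D_q)$ form an invariant. We have just seen that the least invariant is given by a candidate. Hence $M(q)$ is the intersection of the sets $\alpha^{-1}(D_q)$ over the finitely many valid candidates. Moreover,

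$$L(\mathcal A)=\emptyset\iff\text{some valid candidate has }D_q=\emptyset\text{ for all }q\in Q_{\mathsf f}.$$

It remains to check validity in time polynomial in $|D|$ and the size of $\mathcal A$. Put

$$E^+=\{(\alpha x,\alpha y)\mid x\,R\,y\},\qquad E^-=\{(\alpha x,\alpha y)\mid \neg(x\,R\,y)\}.$$

Say that two memory symbols *match* if they are equal, when $R$ is $=$, or have the same arity, when $R$ is $\equiv$. Two terms are related by $R$ exactly when their roots match and their corresponding sons are related. So, with $k,l$ ranging over $\Gamma$ and $\bar d,\bar e$ over tuples from $D$:

- $E^+$ is the least set containing $(k(\bar d),l(\bar e))$ whenever $k,l$ match and all $(d_i,e_i)$ lie in $E^+$;
- $E^-$ is the least set containing $(k(\bar d),l(\bar e))$ whenever $k,l$ do not match, or they match and some $(d_i,e_i)$ lies in $E^-$.

Both are computed by iteration in polynomial time. Closure under a rule is now checked by letting its variables, at most three, range over $D$, and reading its constraint as membership in $E^+$ or $E^-$. ∎

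## 4. Structural Constraints and Bogaert–Tison Constraints

The class $\mathrm{BTVTAM}^{\equiv}_{\not\equiv}$ extends $\mathrm{VTAM}^{\equiv}_{\not\equiv}$ with a category $\mathsf{BTINT}_1$, whose rules are

$$
f(q_1(x),q_2(y))\xrightarrow{\;1=2\;}q(x),\qquad
f(q_1(x),q_2(y))\xrightarrow{\;1\neq2\;}q(x).
$$

They apply at an input subterm $f(t_1,t_2)$ only if $t_1=t_2$, respectively $t_1\ne t_2$. Determinism is defined as in Section 3.1. The constructions in the next theorem keep the input signature and its categories, so it also holds within $\mathrm{VTAM}^{\equiv}_{\not\equiv}$.

**Theorem 4.1.** *From a $\mathrm{BTVTAM}^{\equiv}_{\not\equiv}$ one can construct an equivalent complete deterministic one. The class is effectively closed under Boolean operations. The size bounds of Theorems 2.1 and 2.2 apply.*

*Proof.* Replace each constrained input symbol $f$ by two unconstrained internal symbols $f^+$ and $f^-$. Given $t$, form $\hat t$ by marking each such occurrence $f(t_1,t_2)$ with the outcome of its test. The mark is $+$ when $\sigma(t_1)=\sigma(t_2)$, for a memory test, or when $t_1=t_2$, for a brother test. The term $\hat t$ does not depend on any automaton.

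Given $\mathcal A$, form $\hat{\mathcal A}$ by moving the sign of each constraint onto the input symbol of its rule. This is a bijection between constrained automata and VTAM on the marked signature, and it preserves determinism in both directions. The runs of $\mathcal A$ on $t$ are exactly those of $\hat{\mathcal A}$ on $\hat t$. So it suffices to apply Theorems 2.1 and 2.2 on the marked signature and translate back. ∎

**Theorem 4.2.** *Emptiness is decidable for $\mathrm{BTVTAM}^{\equiv}_{\not\equiv}$.*

*Proof.* By Theorem 4.1, assume that $\mathcal A$ is deterministic, so that each term reaches at most one configuration. For $k\ge0$, let $\beta_k(t)=t$ if $t$ has height at most $k$, and $\beta_k(t)=*$ otherwise. This is a homomorphism onto a finite $\Sigma$-algebra $H_k$.

Take the product of $\mathcal A$ with $H_k$. Its states are pairs $(q,w)$, final when $q$ is final. A rule for $f$ with left states $q_1,q_2$ and target $q$ gives, for all $w_1,w_2\in H_k$, a rule with left states $(q_1,w_1),(q_2,w_2)$ and target $(q,f(w_1,w_2))$. A rule for a constant $a$ gets the target $(q,a)$. In this product:

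- delete each rule constrained by $1=2$ unless $(q_1,w_1)=(q_2,w_2)$;
- delete each rule constrained by $1\ne2$ for which $w_1=w_2\ne *$;
- erase the remaining brother constraints, treating their symbols as internal.

The result is a $\mathrm{VTAM}^{\equiv}_{\not\equiv}$, say $\mathcal B_k$. Since $\mathcal A$ is deterministic, the deleted rules could never be applied. Hence

$$L(\mathcal A)\subseteq L(\mathcal B_k)\quad\text{for every }k.\tag{1}$$

Now let $k$ be at least the height of every term that is the only member of some $L(\mathcal A,q)$. There are at most $|Q|$ such terms, and we do not need to compute them. I claim that

$$
\text{if }(q,w)(m)\text{ is reachable in }\mathcal B_k,\text{ then some }t\text{ with }\beta_k(t)=w\text{ reaches }q(m)\text{ in }\mathcal A.\tag{2}
$$

Use induction on the run. Constants are immediate. For a binary rule, the induction hypothesis supplies terms $t_1,t_2$ with the required states, memories and values of $\beta_k$. Then $t=f(t_1,t_2)$ works, unless the original rule has a brother constraint that fails. In that case we change $t_2$, whose memory is neither tested nor kept.

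- If $1=2$ fails, take $t=f(t_1,t_1)$. This works because $(q_1,w_1)=(q_2,w_2)$.
- If $1\ne2$ fails, then $t_1=t_2$. Thus $q_1=q_2$, and $w_1=w_2=*$ because the rule was not deleted. So $t_1$ has height greater than $k$, and by the choice of $k$ there is another term $t'\in L(\mathcal A,q_1)$. Take $t=f(t_1,t')$, for which $\beta_k(t)=*=w$.

This proves (2). In particular, if $L(\mathcal A)$ is empty, then $L(\mathcal B_k)$ is empty for all large $k$.

To decide emptiness, try $k=0,1,2,\dots$ in turn. Answer "nonempty" if $\mathcal A$ accepts a term of height at most $k$, which is a finite check. Answer "empty" if $L(\mathcal B_k)=\emptyset$, which is decidable by Theorem 3.3. The answer is correct by (1), and the procedure halts by (2). ∎

**Corollary 4.3.** *Inclusion and universality are decidable for $\mathrm{BTVTAM}^{\equiv}_{\not\equiv}$, and hence for $\mathrm{VTAM}^{\equiv}_{\not\equiv}$ and VTAM.*

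*Proof.* By Theorem 4.1, both problems reduce to emptiness. ∎

## 5. Conclusion

Determinization and closure hold because the input fixes the outcome of every test. Emptiness is decidable because a swap at a fixed position can be carried through a run. A push or pop only shifts that position, and a comparison sees the same bijection on both sides.

The algorithms are enumerative and are not meant for implementation. For structural constraints, Theorem 3.3 meets the 2-EXPTIME bound mentioned in [7]. For syntactic constraints, which lie outside the main theorem, it gives NEXPTIME, whereas a remark in [7] announces EXPTIME. Neither proof gives an explicit bound in the presence of brother constraints. Bounding the height $k$ in Theorem 4.2 would provide one.
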